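\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\GP}{\mathcal{GP}}
\newcommand{\setc}{\mathcal{C}}
\newcommand{\setf}{\mathcal{F}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmix}{t_{\rm mix}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Single-site dynamics on G-parking functions\\ mixes rapidly on every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The G-parking functions of a connected multigraph $G$ are the complements of the recurrent configurations of the abelian sandpile model on $G$. Give each G-parking function $f$ the weight $\lambda^{|f|}$, where $|f|$ is the sum of its values, and consider the Metropolis chain which changes one value by $\pm1$ at each step. We prove that for $0<\lambda\le 1$ this chain mixes in polynomial time on every $G$. This includes the critical sandpile measure, which is the case $\lambda=1$. The range is best possible: for each $\lambda>1$, every reversible single-site chain needs exponential time on the graphs $K_{2,k}$. The proof uses burning bijections which depend on real delays on the edges, and turns a continuous change of the delays into a path of the chain. We also show that on classical parking functions of length $n$ with the uniform distribution, the relaxation time has order $n^3$ and the mixing time has order $n^3\log n$.
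\end{abstract}

\noindent{\bf MSC}: 05C05, 05C85 and 60J10

\noindent{\bf Keywords}: parking function, sandpile, burning bijection, Glauber dynamics, mixing time

\section{Introduction}

Parking functions first arose in the work of Konheim and Weiss~\cite{kon} on hashing. If places are numbered from $0$, a {\it parking function} of length $n$ is a sequence in $\{0,1,\ldots,n-1\}^n$ which, for each $j$, has at most $n-j$ terms greater than or equal to $j$. There are $(n+1)^{n-1}$ such sequences. Postnikov and Shapiro~\cite{pos} studied a version for arbitrary graphs, which is equivalent to the recurrent configurations in Dhar's sandpile model~\cite{dhar}. To describe it, we fix the following notation.
\begin{enumerate}
\item $G$ is a connected loopless multigraph with edge set $E$ and vertex set $V\cup\{q\}$, where $q\notin V$ is the {\it root}.
\item $n=|V|$, $m=|E|$, and $g=m-n$ is the cycle rank of $G$. We exclude trees, so $g\ge 1$.
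\item $d(v)$ is the degree of $v$, and $\Delta=\max_{v\in V}d(v)$.
\item For $f:V\to\{0,1,2,\ldots\}$ we put $|f|=\sum_v f(v)$. The indicator function of a vertex $v$ is $\delta_v$.
\end{enumerate}
The function $f$ is a {\it G-parking function} if each non-empty $U\subseteq V$ contains a vertex $v$ which is joined by more than $f(v)$ edges to vertices outside $U$. We write $\GP(G)$ for the set of these functions. For $G=K_{n+1}$ they are the classical parking functions. In general, $f\in\GP(G)$ exactly when $v\mapsto d(v)-1-f(v)$ is a recurrent sandpile configuration.

For $\lambda>0$, let
\[
\mu_\lambda(f)=\lambda^{|f|}/Z,\qquad Z=\sum_{f\in\GP(G)}\lambda^{|f|}.
\]
By Merino's theorem~\cite{mer}, $Z=\lambda^gT_G(1,1/\lambda)$, where $T_G$ is the Tutte polynomial. The uniform distribution $\mu_1$ corresponds to the stationary state of the sandpile model. Diaconis and Hicks~\cite{dh} proposed the study of random G-parking functions as a continuation of their work on the classical case.

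Lowering a positive value of a G-parking function gives another one. Hence $\GP(G)$ is connected by the moves of the following {\it single-site chain}. At the state $f$, do nothing with probability $1/2$. Otherwise choose $v\in V$ and $\epsilon\in\{1,-1\}$ uniformly, and if $f+\epsilon\delta_v\in\GP(G)$, move there with probability $\min\{1,\lambda^{\epsilon}\}$. This chain is reversible with respect to $\mu_\lambda$. Its {\it relaxation time} $\trel$ is the inverse of its spectral gap. Its {\it mixing time} $\tmix$ is the number of steps needed to come within total variation distance $1/4$ of $\mu_\lambda$ from every initial state.

In this paper we determine the values of $\lambda$ for which the single-site chain mixes in polynomial time on all graphs.

As far as we know, no polynomial bound was available for $\lambda=1$, even for boxes in $\mathbb Z^2$. The constraints defining $\GP(G)$ involve arbitrarily large sets of vertices, and on lattices the correlations under $\mu_1$ decay only as a power of the distance~\cite{md1}. Earlier results concern procedures which change many values at once. One can sample exactly from $\mu_1$ by generating a random spanning tree~\cite{wil} and applying the burning bijection~\cite{md2}. The chain which adds a grain of sand and then performs a whole avalanche is a random walk on an abelian group. It was analysed by Jerison, Levine and Pike~\cite{jlp} and by Hough, Jerison and Levine~\cite{hjl}. Feng and Paguyo~\cite{fp} analysed a non-local chain on classical parking functions. Local chains on spanning trees and on connected subgraphs mix rapidly~\cite{alov2,alov4,cgm}, but a single bijection does not transfer these results, because exchanging one edge of a tree can change many values of the corresponding function. Our method is to use a continuous family of bijections, and to move between its members.

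In Section~\ref{sect2}, we assign a positive delay to each direction of each edge and obtain a mapping $\Phi_w$ from connected spanning subgraphs to $\GP(G)$. Corollary~\ref{push} shows that, for $\lambda\le1$, one fixed distribution on subgraphs is sent to $\mu_\lambda$ by all generic choices of the delays $w$.

In Section~\ref{sect3}, we start from random delays and increase those on one edge continuously. The image of a subgraph then moves by single-site steps, and Proposition~\ref{path} shows that no step is used too heavily.

In Section~\ref{sect4}, we prove the main result, Theorem~\ref{main}: for every $G$ and every $\lambda\le 1$,
\[
\trel\le 80\,n^2mg^2\Delta .
\]
The same bound holds for the heat-bath Glauber dynamics. We do not claim that the exponents are optimal. Theorem~\ref{slow} shows that for every $\lambda>1$ the relaxation time can be exponential, already for simple series-parallel graphs.

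In Section~\ref{sect5}, we use a separate argument to find the exact orders for classical parking functions with $\lambda=1$. By Theorem~\ref{classical}, they are $\trel=\Theta(n^3)$ and $\tmix=\Theta(n^3\log n)$.

We refer to~\cite{lp} for standard facts on Markov chains, and to~\cite{blm} for the inequalities of Efron--Stein and Hoeffding and the basic properties of entropy.

\section{Burning with delays}\label{sect2}

In this section, we define the mappings $\Phi_w$ and describe the images of random subgraphs under them. Burning bijections governed by a priority on edges were given by Cori and Le Borgne~\cite{cl}, Chebikin and Pylyavskyy~\cite{che} and Dong~\cite{dong}. As in~\cite{dong}, the value at $v$ counts the inactive edges which are charged to $v$. The partition into intervals in Proposition~\ref{bij} is of the kind found by Crapo~\cite{crapo} and by Gessel and Sagan~\cite{gs}. We need a version in which the priority is the time of arrival of the fire, so we give the proofs.

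\subsection{The mapping $\Phi_w$}

Replace each edge of $G$ by two opposite arcs, and let $A$ be the set of those arcs whose heads lie in $V$. Thus $|A|\le 2m$, and each $v\in V$ is the head of $d(v)$ arcs. A {\it delay function} is a mapping $w:A\to(0,\infty)$. It is {\it generic} if distinct subsets of $A$ have distinct total delays.

Let $\setc(G)$ be the family of edge sets of connected spanning subgraphs of $G$. For $S\in\setc(G)$, an {\it arc of $S$} is an arc in $A$ whose edge belongs to $S$. Let $t_{S,w}(v)$ be the least total delay of a directed path from $q$ to $v$ formed by arcs of $S$. An arc $b\in A$ from $u$ to $v$ is called {\it early} for $(S,w)$ if
\[
t_{S,w}(u)+w(b)<t_{S,w}(v).
\]
No arc of $S$ is early, and no edge has two early arcs. Define $\Phi_w(S)$ to be the function on $V$ whose value at $v$ is the number of early arcs with head $v$.

\begin{lem}\label{valid}
For every delay function $w$ and every $S\in\setc(G)$, we have $\Phi_w(S)\in\GP(G)$.
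\end{lem}

\begin{proof}
Given a non-empty $U\subseteq V$, choose $v\in U$ with $t_{S,w}(v)$ least. Consider the early arcs with head $v$, together with the last arc of a shortest path to $v$. These $\Phi_w(S)(v)+1$ arcs belong to distinct edges. Their tails $u$ satisfy $t_{S,w}(u)<t_{S,w}(v)$, and so lie outside $U$.
\end{proof}

For a spanning tree $T$, let $N_w(T)$ be the set of edges having an arc which is early for $(T,w)$. Then $N_w(T)\subseteq E-T$ and $|N_w(T)|=|\Phi_w(T)|$.

\begin{pro}\label{bij}
Let $w$ be generic. Then
\begin{enumerate}
\item the intervals $\{S:T\subseteq S\subseteq E-N_w(T)\}$, for all spanning trees $T$, partition $\setc(G)$, and $\Phi_w$ is constant on each of them;
\item $\Phi_w$ restricts to a bijection from the set of spanning trees to $\GP(G)$.
\end{enumerate}
\end{pro}

\begin{proof}
Write $t_S$ for $t_{S,w}$. As $w$ is generic, a spanning tree $T$ is determined by the function $t_T$.

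(i) Let $S\in\setc(G)$. The shortest paths from $q$ in $S$ are unique, so they form a spanning tree $T\subseteq S$ with $t_T=t_S$. Then $S$ and $T$ have the same early arcs. Hence $\Phi_w(S)=\Phi_w(T)$ and $S\cap N_w(T)=\emptyset$.

Suppose that also $T'\subseteq S\subseteq E-N_w(T')$ for a spanning tree $T'$. Every arc $b$ of $S$, from $u$ to $v$, satisfies $t_{T'}(v)\le t_{T'}(u)+w(b)$. Summing along paths gives $t_{T'}\le t_S$, while $T'\subseteq S$ gives $t_S\le t_{T'}$. Thus $T'=T$.

(ii) Suppose that distinct trees $T$ and $T'$ have the same image $f$. Among the vertices where $t_T$ and $t_{T'}$ differ, choose $v$ with $\min\{t_T(v),t_{T'}(v)\}$ least. We may assume that $t_T(v)<t_{T'}(v)$. At least $f(v)+1$ arcs $b$ with head $v$ satisfy $t_T(u)+w(b)\le t_T(v)$, where $u$ is the tail of $b$. For each of them $t_T(u)<t_T(v)$, so $t_{T'}(u)=t_T(u)$ by the choice of $v$. All these arcs are therefore early for $(T',w)$, a contradiction.

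So the restriction is injective. It is bijective because $|\GP(G)|$ is the number of spanning trees of $G$~\cite{dhar,pos}.
\end{proof}

In particular, $|f|\le g$ for all $f\in\GP(G)$. The inverse bijection is a burning process. A fire starts at $q$, takes time $w(b)$ to cross an arc $b$, and ignites $v$ on its $(f(v)+1)$-th arrival there.

For example, let $G$ be the triangle with vertices $q,x,y$, and let the arcs $qx$, $xy$ and $yx$ have delays $1$, $2$ and $8$. Table~\ref{tab} lists the pairs $(f(x),f(y))$, where $f=\Phi_w(S)$, for two values of the remaining delay. When $w(qy)$ passes through $3$, the first two trees exchange their images, and each image changes by a single step of the chain.

\begin{table}[htbp]
\centering
\begin{tabular}{c|c|c|c|c}
$S$ & $\{qx,qy\}$ & $\{qx,xy\}$ & $\{qy,xy\}$ & $E$\\ \hline
$w(qy)=5/2$ & $(0,0)$ & $(0,1)$ & $(1,0)$ & $(0,0)$\\ \hline
$w(qy)=4$ & $(0,1)$ & $(0,0)$ & $(1,0)$ & $(0,0)$
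\end{tabular}
\caption{The mapping $\Phi_w$ on a triangle}
\label{tab}
\end{table}

\subsection{Random connected subgraphs}

From here to the end of Subsection~\ref{sect4-1}, assume that $0<\lambda\le1$ and write $\mu=\mu_\lambda$. Put $\kappa=\min\{g,1/(1-\lambda)\}$, with $\kappa=g$ when $\lambda=1$. Note that $1\le\kappa\le g$. For $S\in\setc(G)$, define
\[
\nu(S)=(1-\lambda)^{|S|-n}\lambda^{m-|S|}/Z,
\]
where $0^0=1$. For $e\in E$, let $\nu_e(S)=\nu(S-e)$ if $e\in S$ and $S-e\in\setc(G)$, and let $\nu_e(S)=0$ otherwise.

\begin{cor}\label{push}
For every generic $w$, every $f\in\GP(G)$ and every $e\in E$,
\[
\nu(\Phi_w^{-1}(f))=\mu(f)\qquad\mbox{and}\qquad \nu_e(\Phi_w^{-1}(f))\le\kappa\,\mu(f).
\]
In particular, $\nu$ is a probability distribution.
\end{cor}

\begin{proof}
Let $k=g-|f|$. By Proposition~\ref{bij}, the members of $\Phi_w^{-1}(f)$ are obtained from one spanning tree by adding any subset of a fixed set of $k$ edges. Thus
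\[
\nu(\Phi_w^{-1}(f))=\mu(f)\sum_{j=0}^k\binom kj(1-\lambda)^j\lambda^{k-j}=\mu(f).
\]
As $\nu_e$ vanishes on trees, we also get
\[
\nu_e(\Phi_w^{-1}(f))\le\mu(f)\sum_{j=1}^k\binom kj(1-\lambda)^{j-1}\lambda^{k-j+1}
=\mu(f)\sum_{j=1}^k\lambda^j\le\kappa\,\mu(f).\qedhere
\]
\end{proof}

We need one consequence of the theory of log-concave polynomials. A distribution $\pi$ on the $r$-subsets of a finite set is {\it strongly log-concave} if its generating polynomial $\sum_B\pi(B)\prod_{i\in B}z_i$ is Lorentzian in the sense of Br\"and\'en and Huh~\cite{bh}. We use only the following two examples.
\begin{itemize}
\item[(a)] The uniform distribution on the bases of a matroid~\cite{alov2,bh}.
\item[(b)] Take a matroid on an $m$-set $E$, a disjoint $m$-set $E'$ and a number $0<\lambda<1$. For each independent set $I$ and each $Y\subseteq E'$ with $|I|+|Y|=m$, give $I\cup Y$ a probability proportional to $\lambda^{|I|}(1-\lambda)^{|Y|}/\binom{m}{|Y|}$.
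\end{itemize}
Example (b) is the construction used in~\cite{alov4}. Its generating polynomial comes from the Lorentzian polynomial $\sum_I y^{m-|I|}\prod_{e\in I}z_e$ of~\cite{alov3,bh} by rescaling the variables and polarizing $y$. Both operations preserve the Lorentzian property~\cite{bh}.

For a random variable $F\ge0$, write $\Ent F=\Ex[F\log F]-\Ex F\log\Ex F$.

\begin{theo}[\cite{alov2,cgm}]\label{slc}
Let $B$ be a random $r$-set with a strongly log-concave distribution, and let $B'$ be obtained from $B$ by deleting a uniformly chosen element. For every real function $F$ of $B$,
\[
\Var F\le r\,\Ex\Var(F\mid B').
\]
If $F\ge0$, then also $\Ent F\le r\,\Ex\Ent(F\mid B')$.
\end{theo}

The first inequality is the spectral gap bound of Anari, Liu, Oveis Gharan and Vinzant. The second is the entropy contraction lemma of Cryan, Guo and Mousa.

\begin{lem}\label{subgraph}
For every function $\psi:\setc(G)\to\mathbb R$,
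\[
\Var_\nu\psi\le\sum_{e\in E}\ \sum_{S\in\setc(G):\,e\notin S}\nu(S)\bigl(\psi(S+e)-\psi(S)\bigr)^2 .
\]
\end{lem}

\begin{proof}
Both sides are continuous in $\lambda$, so assume that $\lambda<1$. The complements of the members of $\setc(G)$ are the independent sets of the cographic matroid of $G$. Let $B$ be the random $m$-set given by example (b) for this matroid. Then $E-B$ has distribution $\nu$.

Apply Theorem~\ref{slc} to $F=\psi(E-B)$. A variance is at most the mean square distance from any constant, so
\[
\Var_\nu\psi\le m\,\Ex\bigl(\psi(E-B)-\psi(E-B')\bigr)^2 .
\]
Each element of $B$ is deleted with probability $1/m$. Deleting an element of $E'$ does not change $E-B$, and deleting $e\in E$ adds $e$ to it. This gives the stated sum.
\end{proof}

\section{Changing the delays}\label{sect3}

In this section, we bound the effect on $\Phi_w(S)$ of increasing the delays on one edge. For $\varphi:\GP(G)\to\mathbb R$ and $v\in V$, let
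\[
\nabla_v\varphi(f)=
\begin{cases}
\varphi(f)-\varphi(f-\delta_v),&\mbox{if } f(v)\ge1,\\
0,&\mbox{otherwise,}
\end{cases}
\qquad
D(\varphi)=\sum_{v\in V}d(v)\,\Ex_\mu(\nabla_v\varphi)^2 .
\]
Let $R\subseteq A$ consist of one or two arcs belonging to the same edge. For $s\ge0$, let $w^s$ be obtained from $w$ by adding $s$ to the delay of each arc in $R$.

\begin{lem}\label{mono}
Let $S\in\setc(G)$, and let $b\in A$ be an arc from $u$ to $v$ which is not an arc of $S$. There is a function $h_b$ on $[0,\infty)$ such that
\begin{enumerate}
\item $b$ is early for $(S,w^s)$ if and only if $w(b)<h_b(s)$;
\item $h_b$ depends on $w$ only through the delays of the arcs of $S$;
\item $h_b$ is continuous, monotone and piecewise linear, with at most three pieces, each of slope $0$, $1$ or $-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $t_s=t_{S,w^s}$ and put $h_b(s)=t_s(v)-t_s(u)-s\one_{b\in R}$. Then (i) and (ii) are immediate.

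If $b\in R$, then no arc in $R$ is an arc of $S$. So $t_s=t_0$, and $h_b$ is linear with slope $-1$.

Now assume that $b\notin R$. A path contains at most one arc in $R$. Hence for each vertex $z$ we have $t_s(z)=\min\{\alpha_z+s,\beta_z\}$ for some $\alpha_z,\beta_z\in[0,\infty]$. Equivalently, $t_s(z)=t_0(z)+\min\{s,\sigma_z\}$ for some $\sigma_z\in[0,\infty]$. Therefore
\[
h_b(s)=h_b(0)+\min\{s,\sigma_v\}-\min\{s,\sigma_u\},
\]
and (iii) follows.
\end{proof}

From now on, $w$ is random, and its values are independent and uniform on $[1,2]$. For $L>0$, put
\[
M_{R,L}(S,w)=\max_{0\le s\le L}\bigl|\varphi(\Phi_{w^s}(S))-\varphi(\Phi_w(S))\bigr| .
\]
The next proof controls ties by exposing one delay last, as in the isolation lemma of Mulmuley, Vazirani and Vazirani~\cite{mvv}.

\begin{pro}\label{path}
Let $\rho$ be a non-negative measure on $\setc(G)$. Suppose that $\rho(\Phi_{w'}^{-1}(f))\le K\mu(f)$ for all generic $w'$ and all $f\in\GP(G)$. Then
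\[
\sum_{S\in\setc(G)}\rho(S)\,\Ex\,M_{R,L}(S,w)^2\le 2gLK\,D(\varphi).
\]
\end{pro}

\begin{proof}
Fix $S$, and let $A_S$ be the set of arcs in $A$ which are not arcs of $S$. Since $|S|\ge n$, we have $|A_S|\le 2g$. Say that $b\in A_S$ is {\it crossed} if $w(b)\in h_b([0,L])$.

Condition on all delays except $w(b)$. This determines $h_b$. Almost surely $w(b)$ is not the value of $h_b$ on a constant piece, so a crossed arc has a unique $s_b\in[0,L]$ with $h_b(s_b)=w(b)$. On the other pieces $h_b$ has slope $\pm1$, and the density of $w(b)$ is at most $1$. Thus every measurable function $\theta\ge0$ satisfies
\begin{equation}\label{density}
\Ex\bigl[\one_{b\text{ crossed}}\,\theta(s_b)\bigm|(w(a))_{a\ne b}\bigr]\le\int_0^L\theta(s)\,ds .
\end{equation}
The crossing times of the other arcs do not depend on $w(b)$. So~\eqref{density} also shows that, almost surely, the numbers $s_b$ are distinct and lie in $(0,L)$.

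Write $v_b$ for the head of $b$. For a crossed arc $b$, let $f_b=\Phi_{w^{s_b}}(S)+\delta_{v_b}$.

\medskip
\noindent{\bf Claim 1}: Almost surely, $f_b\in\GP(G)$ for every crossed arc $b$, and
\[
M_{R,L}(S,w)^2\le 2g\sum_{b\text{ crossed}}\bigl(\nabla_{v_b}\varphi(f_b)\bigr)^2 .
\]

By Lemma~\ref{mono}, an arc which is not crossed is early either for all $s\in[0,L]$ or for none. A crossed arc $b$ is early exactly on one open side of $s_b$. Hence $s\mapsto\Phi_{w^s}(S)$ changes only at the distinct times $s_b$, and at such a time it passes between $f_b$ and $f_b-\delta_{v_b}$. Both are in $\GP(G)$ by Lemma~\ref{valid}. There are at most $2g$ changes, so the claim follows from the Cauchy--Schwarz inequality.

\medskip
For each $b\in A$, let $w_b$ be the delay function obtained from $w$ by replacing $w(b)$ with a new independent variable, uniform on $(0,1)$.

\medskip
\noindent{\bf Claim 2}: For $b\in A_S$,
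\[
\Ex\Bigl[\one_{b\text{ crossed}}\bigl(\nabla_{v_b}\varphi(f_b)\bigr)^2\Bigr]
\le\int_0^L\Ex\bigl(\nabla_{v_b}\varphi(\Phi_{w_b^s}(S))\bigr)^2\,ds .
\]

As $b$ is not an arc of $S$, replacing $w$ by $w_b$ changes neither $h_b$ nor the status of any other arc. If $b$ is crossed, then $w_b(b)<1\le w(b)=h_b(s_b)$, so $b$ is early for $(S,w_b^{s_b})$. Hence
\[
f_b=\Phi_{w_b^{s_b}}(S).
\]
Now $w_b$ is independent of $w(b)$. Condition on $w_b$ and apply~\eqref{density} with $\theta(s)=(\nabla_{v_b}\varphi(\Phi_{w_b^s}(S)))^2$. This proves the claim.

\medskip
The right-hand side in Claim 2 is defined and non-negative for every $b\in A$. Combining the two claims and summing over $S$, we get
\[
\sum_S\rho(S)\,\Ex\,M_{R,L}(S,w)^2
\le 2g\sum_{b\in A}\int_0^L\Ex\sum_S\rho(S)\bigl(\nabla_{v_b}\varphi(\Phi_{w_b^s}(S))\bigr)^2\,ds .
\]
For fixed $b$ and $s$, the delay function $w_b^s$ is almost surely generic. By the hypothesis on $\rho$, the innermost sum is then at most $K\,\Ex_\mu(\nabla_{v_b}\varphi)^2$. Each $v$ is the head of $d(v)$ arcs, and the result follows.
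\end{proof}

\section{The relaxation time on an arbitrary graph}\label{sect4}

In this section, we show that $\lambda=1$ separates polynomial from exponential behaviour. For a chain $P$ which is reversible with respect to $\pi$, let
\[
\Dir(\varphi)=\frac12\sum_{x,y}\pi(x)P(x,y)(\varphi(x)-\varphi(y))^2 .
\]
Then $\trel$ is the least constant such that $\Var_\pi\varphi\le\trel\,\Dir(\varphi)$ for all $\varphi$. If $P$ has no negative eigenvalue, then
\begin{equation}\label{relmix}
\tmix\le\Bigl\lceil\trel\log\frac{4}{\min_x\pi(x)}\Bigr\rceil .
\end{equation}

\subsection{The case $\lambda\le1$}\label{sect4-1}

Here each downward move of the single-site chain has probability $1/(4n)$, so
\begin{equation}\label{dirichlet}
\Dir(\varphi)=\frac1{4n}\sum_{v\in V}\Ex_\mu(\nabla_v\varphi)^2\ge\frac{D(\varphi)}{4n\Delta}.
\end{equation}

\begin{theo}\label{main}
Let $0<\lambda\le1$. For every $\varphi:\GP(G)\to\mathbb R$,
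\[
\Var_\mu\varphi\le 20\,nmg\kappa\,D(\varphi).
\]
Consequently, the single-site chain satisfies
\[
\trel\le 80\,n^2mg\kappa\Delta\le 80\,n^2mg^2\Delta
\qquad\mbox{and}\qquad
\tmix\le\bigl\lceil 80\,n^2m(m+2)g\kappa\Delta\log(2/\lambda)\bigr\rceil .
\]
\end{theo}

\begin{proof}
Let $S$ have distribution $\nu$ and be independent of $w$. By Corollary~\ref{push}, $\Phi_w(S)$ has distribution $\mu$. Define $\psi(S)=\Ex_w\,\varphi(\Phi_w(S))$ for all $S\in\setc(G)$. Then
\begin{equation}\label{split}
\Var_\mu\varphi=\sum_S\nu(S)\Var_w\varphi(\Phi_w(S))+\Var_\nu\psi .
\end{equation}

We begin with the first term. For $a\in A$, let $w^{(a)}$ be obtained from $w$ by resampling $w(a)$ uniformly on $[1,2]$. The Efron--Stein inequality and the symmetry between $w$ and $w^{(a)}$ give
\[
\Var_w\varphi(\Phi_w(S))\le\sum_{a\in A}\Ex\Bigl[\one_{w^{(a)}(a)>w(a)}\bigl(\varphi(\Phi_{w^{(a)}}(S))-\varphi(\Phi_w(S))\bigr)^2\Bigr].
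\]
On the indicated event the delay of $a$ increases by at most $1$. So the term for $a$ is at most $\Ex\,M_{\{a\},1}(S,w)^2$. By Proposition~\ref{path} with $\rho=\nu$ and $K=L=1$, the first term of~\eqref{split} is at most $4mg\,D(\varphi)$.

For the second term, fix $e\in E$. Let $R$ be the set of arcs of $e$ in $A$, and let $L=2n$. Take $S\in\setc(G)$ with $e\notin S$. Every vertex can be reached in $S$ with total delay at most $2n$, while the arcs in $R$ have delay greater than $2n$ under $w^L$. Thus $t_{S+e,w^L}=t_{S,w^L}$, and so
\[
\Phi_{w^L}(S+e)=\Phi_{w^L}(S).
\]
It follows that
\[
\bigl|\varphi(\Phi_w(S+e))-\varphi(\Phi_w(S))\bigr|\le M_{R,L}(S+e,w)+M_{R,L}(S,w).
\]
By Jensen's inequality, Corollary~\ref{push} and Proposition~\ref{path},
\begin{align*}
\sum_{S:\,e\notin S}\nu(S)\bigl(\psi(S+e)-\psi(S)\bigr)^2
&\le 2\sum_{S}\bigl(\nu_e(S)+\nu(S)\bigr)\,\Ex\,M_{R,L}(S,w)^2\\
&\le 8gn(\kappa+1)D(\varphi).
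\end{align*}
Summing over $e$ and using Lemma~\ref{subgraph}, we get $\Var_\nu\psi\le16\,nmg\kappa\,D(\varphi)$. This proves the first assertion.

The bound on $\trel$ follows from~\eqref{dirichlet}. Since $Z\le|\GP(G)|\le 2^m$, we have $\mu(f)\ge\lambda^g2^{-m}$ for all $f$. The bound on $\tmix$ now follows from~\eqref{relmix}.
\end{proof}

The {\it heat-bath Glauber dynamics} chooses $v\in V$ uniformly and resamples $f(v)$ from its conditional distribution under $\mu$, given all other values.

\begin{cor}\label{heat}
The bounds on $\trel$ and $\tmix$ in Theorem~\ref{main} also hold for the heat-bath Glauber dynamics.
\end{cor}

\begin{proof}
The transition matrix is an average of orthogonal projections, so it has no negative eigenvalue. Its Dirichlet form is $\frac1n\sum_v\Ex\Var_v\varphi$, where $\Var_v$ is the variance given the values off $v$. The conditional distribution $p$ of $f(v)$ is supported on an interval $\{0,\ldots,c\}$ and is non-increasing. Hence a function $\xi$ on this interval, which we may take to have mean zero, satisfies
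\[
\sum_{k=1}^c p(k)(\xi(k)-\xi(k-1))^2\le2\sum_{k=1}^c\bigl(p(k)\xi(k)^2+p(k-1)\xi(k-1)^2\bigr)\le4\Var_p\xi .
\]
So this Dirichlet form is at least the one in~\eqref{dirichlet}.
\end{proof}

For example, take any set of $N$ sites in a lattice $\mathbb Z^k$ of fixed dimension, and identify all other sites to a sink. Both dynamics, run on the uniform recurrent sandpile configurations of this set, have relaxation time $O(N^5)$ and mixing time $O(N^6)$.

\subsection{The case $\lambda>1$}

\begin{theo}\label{slow}
Let $\lambda>1$.
\begin{enumerate}
\item For every $G$, the single-site chain has $\trel\le80\,n^2mg^2\Delta\,\lambda^g$.
\item Let $G=K_{2,g+1}$, with the root in the class of size $g+1$. Every chain on $\GP(G)$ which is reversible with respect to $\mu_\lambda$ and changes at most one value in each step has
\[
\trel\ge\frac14\Bigl(\frac{2\lambda}{1+\lambda}\Bigr)^g .
\]
\end{enumerate}
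\end{theo}

\begin{proof}
(i) Let $c=|\GP(G)|/Z$, so that $c\mu_1\le\mu_\lambda\le c\lambda^g\mu_1$. Then $\Var_{\mu_\lambda}\varphi\le c\lambda^g\Var_{\mu_1}\varphi$. A pair of adjacent states $f,f'$ has weight $\min\{\mu_\lambda(f),\mu_\lambda(f')\}/(4n)$ in the Dirichlet form. Hence the form for $\lambda$ is at least $c$ times the form for $1$. Now apply Theorem~\ref{main} with $\lambda=1$.

(ii) Let the two classes be $\{x,y\}$ and $\{q,z_1,\ldots,z_g\}$. For a function $f$, let $j(f)$ be the number of indices $i$ with $f(z_i)=0$. From the definition, $f\in\GP(G)$ if and only if
\[
f(z_i)\le1\ \mbox{ for all }i,\qquad \min\{f(x),f(y)\}=0,\qquad\max\{f(x),f(y)\}\le j(f).
\]
Partition $\GP(G)$ into the sets $\Omega_x$, $\Omega_y$ and $\Omega_0$ on which $f(x)\ge1$, $f(y)\ge1$ and $f(x)=f(y)=0$, respectively. By symmetry, $\mu_\lambda(\Omega_y)\le1/2$. So the indicator function of $\Omega_y$ has variance at least $\mu_\lambda(\Omega_y)/2$. Every step which leaves $\Omega_y$ enters $\Omega_0$, so the Dirichlet form of this function is at most $\mu_\lambda(\Omega_0)=(1+\lambda)^g/Z$.

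The set $\Omega_y$ contains $2^g-1$ functions with $f(y)=j(f)$, and each of them has $|f|=g$. Thus $\mu_\lambda(\Omega_y)\ge2^{g-1}\lambda^g/Z$, and the result follows.
\end{proof}

The graph in (ii) has $m=2g+2$ edges. So if $\lambda>1$ is allowed to depend on $m$, the relaxation time is polynomially bounded over all graphs with at most $m$ edges exactly when $\lambda=1+O((\log m)/m)$. These examples have two vertices of large degree, and we do not know whether this is necessary.

\begin{prob}
For fixed $\lambda>1$, does the single-site chain mix in polynomial time on graphs of bounded degree?
\end{prob}

\section{Classical parking functions}\label{sect5}

In this section, $G=K_{n+1}$, $\lambda=1$ and $n$ is large. We write $\Omega$ for the set of parking functions $x=(x_1,\ldots,x_n)$. Expectations refer to the uniform distribution $\mu$ on $\Omega$ unless stated otherwise, and $C$ denotes an absolute constant which may change from line to line. Put
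\[
D_0(\varphi)=\sum_{i=1}^n\Ex(\nabla_i\varphi)^2=4n\,\Dir(\varphi).
\]
Let $\mu^*$ be the uniform distribution on $\{0,\ldots,n-1\}^n$. Since $|\Omega|=(n+1)^{n-1}$,
\begin{equation}\label{dom}
\mu\le n\mu^* .
\end{equation}
The set $\Omega$ is invariant under permutations of the coordinates. Subsection~\ref{sect5-1} treats the multiset of values of $x$, and Subsection~\ref{sect5-2} treats their arrangement.

\subsection{The multiset of values}\label{sect5-1}

Let $\setf_0$ be the $\sigma$-field generated by the multiset of values. Let $x_{-i}$ denote $x$ with its $i$-th term removed.

\begin{lem}\label{sym}
For every $\varphi:\Omega\to\mathbb R$, both $\Ent\Ex[\varphi^2\mid\setf_0]$ and $\Var\Ex[\varphi\mid\setf_0]$ are at most $16n^2D_0(\varphi)$.
\end{lem}

\begin{proof}
For $F\ge0$, put $\Lambda(F)=\sum_i\Ex\Ent(F\mid x_{-i})$. We first show that $\Ent F\le\Lambda(F)$ when $F$ is symmetric.

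For $N\ge n$, consider those subsets of $\{0,\ldots,n-1\}\times\{1,\ldots,N\}$ which, for each $j$, have at most $n-j$ elements with first coordinate at least $j$. These constraints are on nested sets, so they define a matroid of rank $n$. List a uniformly chosen basis in random order, and let $x$ be the sequence of first coordinates. Then $x\in\Omega$, and each member of $\Omega$ comes from $(1-o(1))N^n$ lists as $N\to\infty$. So the distribution of $x$ tends to $\mu$. Given the first $n-1$ elements of the list, each admissible value of $x_n$ has between $N-n$ and $N$ available copies. So the conditional distribution of $x_n$ tends to that of $x_n$ given $x_{-n}$ under $\mu$. Theorem~\ref{slc} now gives, in the limit, $\Ent F\le n\,\Ex\Ent(F\mid x_{-n})=\Lambda(F)$.

The functional $\Lambda$ is convex and invariant under permutations of the coordinates, and $\Ex[\varphi^2\mid\setf_0]$ is the average of $\varphi^2$ over these permutations. Hence
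\[
\Ent\Ex[\varphi^2\mid\setf_0]\le\sum_i\Ex\Ent(\varphi^2\mid x_{-i}).
\]
In the same way, $\Var\Ex[\varphi\mid\setf_0]\le\sum_i\Ex\Var(\varphi\mid x_{-i})$.

Given $x_{-i}$, the term $x_i$ is uniform on an interval $\{0,\ldots,c\}$ with $c<n$. Let $\omega$ be the difference between the largest and smallest values of $\varphi$ on this interval. By the Cauchy--Schwarz inequality, $\omega^2\le n^2\,\Ex[(\nabla_i\varphi)^2\mid x_{-i}]$. The conditional variance is at most $\omega^2$.

It remains to see that the conditional entropy is at most $16\omega^2$. Let $a$ be the maximum of $|\varphi|$ on the interval, and assume that $a>0$. If $\omega\ge a/2$, use $\Ent\varphi^2\le a^2$. Otherwise $|\varphi|\ge a/2$ on the interval, and
\[
\Ent\varphi^2\le\frac{\Var\varphi^2}{\Ex\varphi^2}\le\frac{(2a\omega)^2}{a^2/4}=16\omega^2.\qedhere
\]
\end{proof}

\subsection{The arrangement of the values}\label{sect5-2}

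We use the following bounds for the Bernoulli--Laplace model. The first is due to Diaconis and Shahshahani, and the second to Lee and Yau.

\begin{theo}[\cite{ds,ly}]\label{bl}
Let $X$ be a uniformly chosen $\ell$-subset of a $k$-set, where $0<\ell<k$. For a real function $\xi$ of $X$, put $B(\xi)=\frac1k\,\Ex\sum_{i\in X,\,j\notin X}(\xi(X-i+j)-\xi(X))^2$. Then
\[
\Var\xi\le B(\xi)\qquad\mbox{and}\qquad\Ent\xi^2\le C\log\Bigl(\frac{k^2}{\ell(k-\ell)}\Bigr)B(\xi).
\]
\end{theo}

Starting with $\{0,\ldots,n-1\}$, repeatedly split each interval $J$ with $|J|\ge2$ into a lower part $J^-$ of size $\lfloor|J|/2\rfloor$ and an upper part $J^+$. Each part has size between $|J|/3$ and $2|J|/3$. List the intervals which are split as $J_1,\ldots,J_{n-1}$, with every interval before its subintervals. For any value $c$ and any $a>0$, summing a geometric series gives
\begin{equation}\label{geom}
\sum_{r:\ c\in J_r,\ |J_r|\le a}|J_r|^2\le2a^2 .
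\end{equation}
For an interval $J$ in this list, let $k_J$, $k_J^-$ and $k_J^+$ be the numbers of terms of $x$ in $J$, $J^-$ and $J^+$. Let $x^{ij}$ be obtained from $x$ by exchanging $x_i$ and $x_j$. Define
\[
B_J(\varphi)=\Ex\Biggl[\frac1{k_J}\sum_{i:\,x_i\in J^-}\ \sum_{j:\,x_j\in J^+}\bigl(\varphi(x^{ij})-\varphi(x)\bigr)^2\Biggr],
\]
where the expression in brackets is $0$ if $k_J=0$.

\begin{lem}\label{swap}
$B_J(\varphi)\le4|J|^2\sum_j\Ex\bigl[\one_{x_j\in J}(\nabla_j\varphi)^2\bigr]$.
\end{lem}

\begin{proof}
Let $x_i\in J^-$ and $x_j\in J^+$. For $x_i\le c\le x_j$, let $x^{j\to c}$ be obtained by lowering $x_j$ to $c$. This sequence is in $\Omega$ and has the same $k_J$ as $x$. The sequence $z=x^{j\to x_i}$ is also obtained from $x^{ij}$ by lowering its $i$-th term to the value of its $j$-th term. We have
\[
(\varphi(x^{ij})-\varphi(x))^2\le2(\varphi(x)-\varphi(z))^2+2(\varphi(x^{ij})-\varphi(z))^2 .
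\]
The involution $(x,i,j)\mapsto(x^{ij},j,i)$ shows that the two terms on the right make equal total contributions. Moreover,
\[
(\varphi(x)-\varphi(z))^2\le|J|\sum_{x_i<c\le x_j}\bigl(\nabla_j\varphi(x^{j\to c})\bigr)^2 .
\]
A given pair $(y,j)$ with $y_j\in J$ occurs as $(x^{j\to c},j)$ for at most $k_J(y)$ choices of $i$ and at most $|J|$ choices of $x_j$. The factor $k_J$ cancels, and the result follows as $\mu$ is uniform.
\end{proof}

\begin{pro}\label{lsi}
For every $\varphi:\Omega\to\mathbb R$,
\begin{enumerate}
\item $\Var\varphi\le Cn^2D_0(\varphi)$;
\item $\Ent\varphi^2\le Cn^2D_0(\varphi)+C(\log n)\,\Ex\varphi^2$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $X_r=\{i:x_i\in J_r^-\}$, and let $\setf_r$ be generated by $\setf_0$ and $X_1,\ldots,X_r$. Then $\setf_{n-1}$ determines $x$. Write $J=J_r$. Given $\setf_{r-1}$, the set $\{i:x_i\in J\}$ and the number $k_J^-$ are known, and $X_r$ is a uniform subset of that size. If $x_i\in J^-$ and $x_j\in J^+$, exchanging the coordinates $i$ and $j$ fixes $X_1,\ldots,X_{r-1}$. It maps the atom of $\setf_r$ containing $x$ bijectively to the atom in which $X_r$ is replaced by $X_r-i+j$.

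(i) Put $\xi_r=\Ex[\varphi\mid\setf_r]$. For $i$ and $j$ as above, Jensen's inequality gives
\begin{equation}\label{contract}
\bigl(\xi_r(x^{ij})-\xi_r(x)\bigr)^2\le\Ex\bigl[(\varphi(x^{ij})-\varphi(x))^2\bigm|\setf_r\bigr].
\end{equation}
So Theorem~\ref{bl} yields $\Ex\Var(\xi_r\mid\setf_{r-1})\le B_{J_r}(\varphi)$. Therefore $\Var\varphi\le\Var\xi_0+\sum_rB_{J_r}(\varphi)$. Now apply Lemmas~\ref{sym} and~\ref{swap}, and~\eqref{geom} with $a=n$.

(ii) This time put $\xi_r=\Ex[\varphi^2\mid\setf_r]^{1/2}$. Then~\eqref{contract} holds by Minkowski's inequality, and
\begin{equation}\label{chain}
\Ent\varphi^2=\Ent\xi_0^2+\sum_{r=1}^{n-1}\Ex\Ent(\xi_r^2\mid\setf_{r-1}).
\end{equation}
Let $H(p)=-p\log p-(1-p)\log(1-p)$, and fix $0<p\le1/6$ with $H(p)\le1/36$. Call $J$ {\it long} if $|J|\ge n/\sqrt{\log n}$. Call $J$ {\it unbalanced} if $\min\{k_J^-,k_J^+\}<pk_J$; this event is in $\setf_0$. The conditional entropy for $J=J_r$ in~\eqref{chain} vanishes when $k_J^-k_J^+=0$. Otherwise we bound it in one of three ways.

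\medskip
\noindent{\bf Case 1}: $J$ is not long.

Use Theorem~\ref{bl}, in which the logarithm is at most $\log(2n)$. By~\eqref{contract}, Lemma~\ref{swap} and~\eqref{geom} with $a=n/\sqrt{\log n}$, this case contributes at most $Cn^2D_0(\varphi)$ to~\eqref{chain}.

\medskip
\noindent{\bf Case 2}: $J$ is long and not unbalanced.

The logarithm in Theorem~\ref{bl} is now at most $2\log(1/p)$. Taking $a=n$ in~\eqref{geom}, we again get a total of at most $Cn^2D_0(\varphi)$.

\medskip
\noindent{\bf Case 3}: $J$ is long and unbalanced.

Here $X_r$ is uniform on at most $e^{H(p)k_J}$ possibilities. Hence $\Ent(\xi_r^2\mid\setf_{r-1})\le H(p)\,k_J\,\Ex[\varphi^2\mid\setf_{r-1}]$.

\medskip
Let $W$ be the sum of $k_J$ over all long unbalanced intervals. The three cases and Lemma~\ref{sym} give
\begin{equation}\label{defect}
\Ent\varphi^2\le Cn^2D_0(\varphi)+\frac1{36}\,\Ex[\varphi^2W].
\end{equation}
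Splitting only the long intervals produces parts of size at least $n/(3\sqrt{\log n})$. So there are at most $3\sqrt{\log n}$ long intervals.

Under $\mu^*$, reveal the numbers $k_J^-$ for the long intervals in order. Given the earlier ones, $k_J$ is known and $k_J^-$ is binomial with success probability in $[1/3,1/2]$. By Hoeffding's inequality, $J$ is unbalanced with conditional probability at most $2e^{-k_J/18}$. So the factor contributed by $J$ to $e^{W/18}$ has conditional mean at most $3$. By~\eqref{dom},
\[
\log\Ex\,e^{W/18}\le\log n+3\sqrt{\log n}\,\log3\le C\log n .
\]
The variational formula for entropy now gives
\[
\frac1{18}\,\Ex[\varphi^2W]\le\Ent\varphi^2+C(\log n)\,\Ex\varphi^2 .
\]
Substitute this into~\eqref{defect} and move $\frac12\Ent\varphi^2$ to the left. This proves (ii).
\end{proof}

\subsection{The relaxation time and the mixing time}

Two steps in the next proof are standard. The passage from entropy to total variation by truncation is as in Salez~\cite{sal}, and the lower bound uses an eigenfunction as in Wilson~\cite{wil2}.

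\begin{theo}\label{classical}
For uniform parking functions of length $n$, the single-site chain has $\trel=\Theta(n^3)$ and $\tmix=\Theta(n^3\log n)$.
\end{theo}

\begin{proof}
\noindent{\bf Claim 1}: $\trel=\Theta(n^3)$.

The upper bound is Proposition~\ref{lsi}(i). By~\eqref{dom} and Hoeffding's inequality, with probability $1-o(1)$ at least $0.3n$ terms of $x$ are below $n/3$ and at least $0.3n$ terms are above $2n/3$. By symmetry, $x_1$ lies in each of these ranges with probability at least $1/4$. So $\varphi(x)=x_1$ has variance at least $n^2/144$, while $\Dir(\varphi)\le1/(4n)$.

\medskip
\noindent{\bf Claim 2}: $\tmix=O(n^3\log n)$.

Write the transition matrix as $P=(I+Q)/2$, where $Q$ is symmetric and stochastic, and let $\eta(a)=a\log a$. Pinsker's inequality for two points gives, for $a,b\ge0$ not both zero,
\[
\frac{\eta(a)+\eta(b)}2-\eta\Bigl(\frac{a+b}2\Bigr)\ge\frac{(a-b)^2}{4(a+b)}\ge\frac{(\sqrt a-\sqrt b)^2}4 .
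\]
For a probability density $h$ with respect to $\mu$, we have $Ph(x)=\sum_yQ(x,y)\frac{h(x)+h(y)}2$. Applying the convexity of $\eta$ and averaging over $x$, we obtain
\[
\Ent(Ph)\le\Ent h-\Dir(\sqrt h).
\]
By Proposition~\ref{lsi}(ii), there is a constant $C_0\ge1$ with $\Ent h\le C_0n^3\Dir(\sqrt h)+C_0\log n$. Hence
\[
\Ent(Ph)-C_0\log n\le\Bigl(1-\frac1{C_0n^3}\Bigr)\bigl(\Ent h-C_0\log n\bigr).
\]
The initial entropy is at most $\log|\Omega|\le n\log n$. So after $\lceil C_0n^3\log n\rceil$ steps, the density $h$ of the chain satisfies $\Ent h\le(C_0+1)\log n$.

Put $\beta=\Ent h+1$ and $h'=h\one_{\log h\le8\beta}$. As $\eta\ge-1$, we have $\Ex[h\max\{\log h,0\}]\le\beta$. Thus $\Ex(h-h')\le1/8$. Also $\Ex h'^2\le e^{8\beta}$. Therefore
\[
\Ex|P^th-1|\le\bigl(\Var P^th'\bigr)^{1/2}+2\,\Ex(h-h')\le e^{4\beta-t/\trel}+\frac14 .
\]
This is at most $1/2$ when $t\ge(4\beta+2)\trel$, and $(4\beta+2)\trel=O(n^3\log n)$ by Claim 1. The total variation distance is then at most $1/4$.

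\medskip
\noindent{\bf Claim 3}: $\tmix\ge\pi^{-2}n^3\log n$ for all large $n$.

Let $X_t$ be the chain started at $(0,\ldots,0)$. Let $Y_t$ start at the same point and use the same proposals, but reject only those which leave $\{0,\ldots,n-1\}^n$. The additional rejections in $X_t$ concern only upward moves. So $X_t\le Y_t$ in every coordinate, for all $t$.

Let $c(j)=\cos(\pi(j+\frac12)/n)$ and $F(x)=\sum_ic(x_i)$. As $c$ is decreasing on $\{0,\ldots,n-1\}$, we have $F(X_t)\ge F(Y_t)$. Put
\[
\gamma=\frac{1-\cos(\pi/n)}{2n}\le\frac{\pi^2}{4n^3}.
\]
For the chain $Y_t$, the function $c(x_i)$ is an eigenfunction with eigenvalue $1-\gamma$. For $i\ne j$, the product $c(x_i)c(x_j)$ is an eigenfunction with eigenvalue $1-2\gamma$, and $0\le1-2\gamma\le(1-\gamma)^2$. So the summands of $F(Y_t)$ have non-positive covariances, and
\[
\Ex F(Y_t)=nc(0)(1-\gamma)^t,\qquad\Var F(Y_t)\le n .
\]
For $t=\lfloor\pi^{-2}n^3\log n\rfloor$, the mean is at least $(1-o(1))n^{3/4}$. By Chebyshev's inequality, $F(X_t)\ge n^{2/3}$ with probability $1-o(1)$.

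On the other hand, $F$ has mean zero under $\mu^*$. By~\eqref{dom} and Hoeffding's inequality,
\[
\mu(F\ge n^{2/3})\le ne^{-n^{1/3}/2}=o(1).
\]
Hence the distance from $\mu$ at time $t$ is $1-o(1)$. This proves Claim 3 and the theorem.
\end{proof}

\end{document}
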